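\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{The tower height of Ramsey numbers of sparse $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Fountoulakis, K\"uhn and Osthus proved that $k$-uniform hypergraphs of maximum degree $\Delta$ have linear Ramsey numbers. For many colours the best constant is now known to be a tower of height $k$ in $\Delta$, while for $k$-partite hypergraphs it has height $2$. We show how the height depends on the structure of the hypergraph. Fix a pattern prescribing how hyperedges may meet the classes of a vertex partition. We bound the height for hypergraphs with this pattern by an explicit formula. For many colours the formula is exact for every pattern which allows $K_{k+1}^{(k)}$, and for every pattern when $k=3$. In each uniformity it characterizes the patterns of height $k$, and all heights from $2$ to $k$ occur.
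\end{abstract}
\maketitle

\noindent{\footnotesize keywords: hypergraphs; Ramsey numbers; embedding problems; stepping up}

\section{Introduction}

For a $k$-uniform hypergraph (or \emph{$k$-graph}) $\Hy$, let $R(\Hy;q)$ be the least $N$ such that every $q$-colouring of the $k$-subsets of an $N$-set yields a monochromatic copy of $\Hy$. Write $|\Hy|$ for the order of $\Hy$, and put $\tw_1(x):=x$ and $\tw_{i+1}(x):=2^{\tw_i(x)}$.

Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} showed that graphs of bounded maximum degree have linear Ramsey numbers. This was extended to $3$-graphs in~\cite{CFKO3,NORS} and to all $k$ by Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO}. It is now known that for $k\ge3$ every $k$-graph $\Hy$ of maximum degree at most $\Delta$ satisfies
\begin{equation}\label{known}
R(\Hy;q)\le \tw_k(K\Delta)\,|\Hy|,\qquad K=K(k,q).
\end{equation}
This is due to Conlon, Fox and Sudakov~\cite{CFS} for $k\ge4$ and to Dragani\'c and Sudakov~\cite{DS} for $k=3$. Brada\v c, Hunter and Sudakov~\cite{BHS} showed that~\eqref{known} is best possible for $q\ge4$, apart from the value of $K$. On the other hand, if $\Hy$ is $k$-partite then the tower can be replaced by a single exponential in a power of $\Delta$~\cite{CFS}.

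So one would like to know which feature of a hypergraph is responsible for the height of the tower. We study this for classes defined by vertex partitions. A \emph{$k$-pattern} is a non-empty set $\Pi$ of $k$-element multisets of \emph{labels} from $[t]=\{1,\dots,t\}$. A $k$-graph is a \emph{$\Pi$-graph} if its vertices can be labelled so that the labels of each hyperedge form a member of $\Pi$. Let $C(\Pi,\Delta,q)$ be the least $C$ such that $R(\Hy;q)\le C|\Hy|$ for all $\Pi$-graphs $\Hy$ of maximum degree at most $\Delta$.

Given a linear order on the labels, list each member of $\Pi$ as $i_1\le\dots\le i_k$. Call a position $j\in[k-1]$ \emph{tied} if $i_j=i_{j+1}$ for some member of $\Pi$, and \emph{free} otherwise. Let $g(\Pi)$ be the largest number of consecutive free positions, maximized over all orders of the labels, and put
$$h(\Pi):=\max\{2,\;k-g(\Pi)\}.$$
We call the complete $k$-graph $K_{k+1}^{(k)}$ on $k+1$ vertices the \emph{simplex}.

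\begin{theorem}\label{main}
For each $k\ge3$ there is an integer $q_0(k)$, with $q_0(3)=4$, such that the following holds for every $k$-pattern $\Pi$, where $h:=h(\Pi)$.
\begin{itemize}
\item[(i)] For every $q\ge2$ there is a $K=K(\Pi,q)$ such that $C(\Pi,\Delta,q)\le\tw_h(\Delta^K)$ for all $\Delta\ge2$.
\item[(ii)] Suppose that the simplex is a $\Pi$-graph or that $h\in\{2,k\}$. Then there is a $c=c(\Pi)>0$ such that $C(\Pi,\Delta,q)\ge\tw_h(c\Delta)$ for all $q\ge q_0(k)$ and all sufficiently large $\Delta$. If $h\ge3$, this is witnessed by a $\Pi$-graph of each order $n\ge\Delta$.
\end{itemize}
\end{theorem}

Thus for many colours the bound~\eqref{known} is sharp for $\Pi$-graphs if and only if $g(\Pi)=0$. For all other patterns at least one exponential can be removed. For $k=3$ the hypothesis of~(ii) always holds. Moreover, $g(\Pi)\ge1$ then means that the labels can be ordered so that $i<j$ whenever $\{i,j,j\}\in\Pi$. This gives the following dichotomy.

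\begin{corollary}
Let $\Pi$ be a $3$-pattern and $q\ge4$. Form a digraph on the labels by drawing an arc (possibly a loop) from $i$ to $j$ whenever $\{i,j,j\}\in\Pi$. If this digraph is acyclic then $C(\Pi,\Delta,q)=2^{\Delta^{\Theta(1)}}$. Otherwise $C(\Pi,\Delta,q)=2^{2^{\Theta(\Delta)}}$.
\end{corollary}

Here are some examples for general $k$ and $q\ge q_0(k)$.
\begin{itemize}
\item If there are $k$ vertex classes and every hyperedge meets all of them, the height is $2$. If there are $k-1$ classes and every hyperedge meets all of them, it is already $k$.
\item For $2$-colourable $k$-graphs the height is $k$.
\item If there are $t\ge3$ labels and the smallest label of each hyperedge occurs in it only once, the height is $k-1$. Such labellings are known as linearly ordered colourings~\cite{BBB}.
\item More generally, let $1\le g\le k-2$ and $t\ge g+2$, and let $\Pi$ consist of all multisets with $i_1<\dots<i_{g+1}$. Then the height is $k-g$.
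\end{itemize}
For the last two examples, label the simplex by $1,\dots,g+1,g+2,\dots,g+2$, and note that the member $\{1,\dots,g,g+1,\dots,g+1\}$ leaves only $g$ positions free in any order.

Theorem~\ref{main} also applies to dense hypergraphs. Let $\Pi[m]$ be the $\Pi$-graph with $m$ vertices of each label and all permitted hyperedges. Its degrees are polynomial in $m$, and it contains all $\Pi$-graphs of order $m$. So under the hypotheses of~(ii), for large $m$ and suitable constants $c$ and $K$,
$$\tw_h(cm)\le R(\Pi[m];q)\le\tw_h(m^K).$$
(For $h=2$ the lower bound comes from a random colouring.)

The main new ingredient for~(i) is the chain lemma (Lemma~\ref{chain}), a Ramsey theorem with a single exponential bound in every uniformity. We combine it with the stepping-down argument of Erd\H os and Rado~\cite{ER} and with an embedding theorem adapted from~\cite{DS}. For~(ii) we use the stepping-up construction of Erd\H os and Hajnal (see~\cite{GRS}), and show that one sparse configuration for each tied position is enough to make it work. The idea of using expanders to run this construction on hypergraphs of bounded degree comes from~\cite{BHS}.

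In related work, Brada\v c, Fox and Sudakov~\cite{BFS} classified fixed $3$-graphs by the growth of $R(\Hy;q)$ as $q\to\infty$. Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} extended the linear bound of~\cite{CFKO} to hypergraphs of bounded skeletal degeneracy.

Our lower bounds for $h\ge3$ need at least four colours, and we do not determine the height for two or three colours. For two colours, a lower bound of height $k-1$ for general $k$-graphs was given by Fan and Lin~\cite{FL}. We also leave open the patterns with $3\le h\le k-1$ which do not allow the simplex. The simplest of these is the $4$-pattern whose only member is $\{1,1,2,2\}$.

Section~\ref{sec:overview} outlines the argument and states the embedding theorem. Section~\ref{sec:tools} collects the other tools, including the chain lemma and the stepping-up lemma. We prove the embedding theorem in Section~\ref{sec:embed} and Theorem~\ref{main} in Section~\ref{sec:main}. The two lemmas are proved in Sections~\ref{sec:chain} and~\ref{sec:step}.

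\section{Overview of the proof of Theorem~\ref{main} and statement of the embedding theorem}\label{sec:overview}

\subsection{Overview of the proof}
For the upper bound, the embedding theorem reduces the problem to finding a monochromatic $\Pi[m]$ with $m=O(\Delta^2)$. Suppose that $g$ consecutive positions are free, where $1\le g\le k-2$. At the price of $k-g-2$ exponentials we can make the colour of a $k$-set depend only on $g+2$ consecutive elements. These can be chosen so that in a hyperedge of $\Pi[m]$ only the last two of them may share a class. It remains to deal with such $(g+2)$-sets using a single exponential.

We do this by adding classes at the front, one at a time. A counting argument gives a large set $X$ of vertices, each of which is suitable for the new class on its own. The new class must also be a clique in a prescribed colour of an auxiliary colouring of pairs. If $X$ has no such clique, we start again inside $X$, where this colour can no longer be prescribed. So the number of attempts is bounded.

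For the lower bound, each tied position gives a configuration which we call a fan. The stepping-up construction turns monochromatic fans in uniformity $r$ into monochromatic fans in uniformity $r-1$, losing only the first or the last position. If no $g+1$ consecutive positions are free, some fan survives down to uniformity $g+2$. There a colouring of an exponentially large set excludes it.

\subsection{Statement of the embedding theorem}
A \emph{labelled copy} of one $k$-graph in another is an injection which maps hyperedges to hyperedges.

\begin{theorem}[Embedding theorem]\label{embed}
Let $k\ge3$ and $\Delta\ge1$, and let $\Pi$ be a $k$-pattern on $[t]$. Put $d:=(k-1)\Delta$, $\ell:=t(d+1)$ and $m:=(d+1)^2$. Suppose that $\G$ is a $k$-graph on $N$ vertices with at least $pN^{tm}$ labelled copies of $\Pi[m]$, where $0<p\le1$. Then $\G$ contains every $\Pi$-graph of maximum degree at most $\Delta$ and order at most $pN/(8d\ell)^{d+1}$.
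\end{theorem}

\section{Further notation and tools}\label{sec:tools}

Ordered sets are finite and linearly ordered, and their subsets are listed increasingly. We write $A<B$ if all elements of $A$ precede all elements of $B$.

\subsection{Stepping down and the chain lemma}
We use the following form of the Erd\H os--Rado argument. By reversing the order, it can also be used to remove the first element instead of the last.

\begin{lemma}[\cite{ER}]\label{ER}
Let $M\ge r\ge3$ and $q\ge2$. For every $q$-colouring $\chi$ of the $r$-subsets of an ordered set of size at least $q^{M^r}$, there are an $M$-subset $Z$ and a $q$-colouring $\chi'$ of its $(r-1)$-subsets such that $\chi(x_1,\dots,x_r)=\chi'(x_1,\dots,x_{r-1})$ for all $x_1<\dots<x_r$ in $Z$.
\end{lemma}

Let $Z$ be an ordered set and, for $u=2,\dots,r$, let $\chi_u$ be a colouring of its $u$-subsets. Consider $m$-subsets $A_1<\dots<A_t$ of $Z$, called \emph{blocks}. A set $x_1<\dots<x_u$ in their union is \emph{admissible} if $x_1,\dots,x_{u-1}$ lie in distinct blocks. The blocks form a \emph{$(t,m)$-chain} if, for each $u=2,\dots,r$, the colour $\chi_u$ of an admissible $u$-set depends only on which blocks contain $x_1,\dots,x_{u-2}$. For $u=2$ this says that all pairs in the union have the same colour, the \emph{pair colour} of the chain. We identify a chain with the union of its blocks.

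\begin{lemma}[Chain lemma]\label{chain}
For all $r,Q\ge2$ and $t\ge1$ there is a $K=K(r,t,Q)$ such that the following holds for all $m\ge2$. If $|Z|\ge2^{Km^t}$ and each of $\chi_2,\dots,\chi_r$ uses at most $Q$ colours, then $Z$ contains a $(t,m)$-chain.
\end{lemma}

\subsection{Fans and the stepping-up lemma}
Let $E$ be a family of $r$-subsets of an ordered set, and let $j\in[r-1]$ and $w\ge2$. A \emph{$j$-fan of width $w$} in $E$ consists of a set $A$ and, for each $a\in A$, a \emph{frame} $(P_a,S_a)$. Here $|P_a|=j-1$, $|S_a|=r-j-1$ and $P_a<A<S_a$, and for each $a\in A$ we require that
\begin{itemize}
\item[(F1)] $P_a\cup\{a,a'\}\cup S_a\in E$ for all $a'\in A\setminus\{a\}$;
\item[(F2)] every $w$-subset of $A$ contains distinct $b,b'$ with $P_a\cup\{b,b'\}\cup S_a\in E$.
\end{itemize}
The \emph{size} of the fan is $|A|$. A set $J\subseteq[r-1]$ is \emph{$g$-dense} if it meets every set of $g+1$ consecutive elements of $[r-1]$.

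\begin{lemma}[Stepping-up lemma]\label{step}
For each $k\ge3$ there is a $q_1(k)$ such that the following holds whenever $0\le g\le k-3$, $s\ge4$ and $w\ge2$. There is a $q_1(k)$-colouring of the $k$-subsets of an ordered set $\Omega$ with $|\Omega|\ge\tw_{k-g}(s/2-1)$ in which no monochromatic family $E$ has both of these properties:
\begin{itemize}
\item[(a)] for every $j$ in some $g$-dense subset of $[k-1]$, $E$ has a $j$-fan of width $w$ and size at least $s+k(w+1)$;
\item[(b)] $g=0$ or $E$ contains a simplex.
\end{itemize}
\end{lemma}

To produce fans we use the following standard expanders.

\begin{fact}\label{exp}
For every $\eps>0$ and all sufficiently large $m$ there is a graph on $m$ vertices, of maximum degree at most $24/\eps^2$, in which any two sets of at least $2\lceil\eps m\rceil$ vertices (not necessarily disjoint) are joined by an edge.
\end{fact}

\begin{proof}
Take a random graph on $2m$ vertices with edge probability $3/(\eps^2m)$. The probability that some two disjoint $\lceil\eps m\rceil$-sets have no edge between them is at most $3^{2m}e^{-3m}=o(1)$. With probability at least $1/2$ there are at most $12m/\eps^2$ edges, and then at least $m$ vertices have degree at most $24/\eps^2$. Keep $m$ such vertices. Any two sets of size $2\lceil\eps m\rceil$ have disjoint subsets of size $\lceil\eps m\rceil$, so the fact follows.
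\end{proof}

\section{Proof of the embedding theorem (Theorem~\ref{embed})}\label{sec:embed}

As in~\cite{DS}, we fix a dense configuration whose vertices stand in for the vertices not yet embedded. Bad partial embeddings are avoided by the usual greedy method from dependent random choice (see e.g.~\cite{CFS}).

Put $V:=V(\G)$, $\alpha:=p/(8d\ell)^{d+1}$ and $\theta:=\alpha/d$. Let $\Hy$ be a $\Pi$-graph of maximum degree at most $\Delta$ with $|\Hy|\le\alpha N$. Call two vertices \emph{neighbours} if they share a hyperedge, so that each vertex has at most $d$ neighbours. Split the vertices of each label into $d+1$ sets, none containing two neighbours. This gives classes $U_1,\dots,U_\ell$, some possibly empty. Order $V(\Hy)$ so that $U_1<\dots<U_\ell$.

Consider sequences $W=(W_1,\dots,W_\ell)$ with $W_i\in V^{d+1}$. Call $W$ \emph{valid} if every hyperedge of $\Hy$ becomes a hyperedge of $\G$ whenever each of its vertices is replaced by an entry of the $W_i$ corresponding to its class. Since $\ell(d+1)=tm$, the labelled copies of $\Pi[m]$ show that a uniformly random $W$ is valid with probability at least $p$.

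Let $v\in U_i$ have earlier neighbours $v_1<\dots<v_s$, and let $\mathbf y\in V^d$. Let $C_v(\mathbf y)$ be the set of $x\in V$ with the following property. Each hyperedge containing $v$ becomes a hyperedge of $\G$ whenever we replace $v$ by $x$, each $v_a$ by $y_a$, and each vertex in a class $U_{i'}$ with $i'>i$ by any entry of $W_{i'}$. Say that $\mathbf y$ is \emph{bad} if, for some $i$ and some $v\in U_i$, the set $C_v(\mathbf y)$ has size less than $2\alpha N$ and contains all entries of $W_i$.

The set $C_v(\mathbf y)$ does not depend on $W_i$. So for fixed $v$ and $\mathbf y$ and uniformly random $W$, the event just described has probability at most $(2\alpha)^{d+1}$. The rule defining $C_v$ is determined by $i$ and by at most $\Delta$ sets of size $k-1$ in the disjoint union of $[d]$ and $[\ell]$. Hence the number of different rules is at most $\ell(1+(d+\ell)^{k-1})^\Delta\le(4\ell)^{d+1}$. So we can fix a valid $W$ for which the proportion of bad $\mathbf y\in V^d$ is at most
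$$\frac{(8\ell\alpha)^{d+1}}{p}=\frac{\theta^d}{d}<\theta^d.$$

Call a sequence in $V^s$, where $0\le s\le d$, \emph{good} if the proportion of its completions in $V^d$ which are bad is less than $\theta^{d-s}$. The empty sequence is good. A good sequence of length less than $d$ has fewer than $\theta N$ one-term extensions which are not good.

We embed the vertices of $\Hy$ in order and maintain two conditions.
\begin{itemize}
\item[(E1)] For each unembedded vertex, the images of its embedded neighbours form a good sequence.
\item[(E2)] Each hyperedge of $\Hy$ becomes a hyperedge of $\G$ whenever its embedded vertices are replaced by their images and the others by entries of the corresponding $W_i$.
\end{itemize}
Both hold at the start. Let $v\in U_i$ be the next vertex. By~(E1), the sequence of images of its earlier neighbours has a completion $\mathbf y$ which is not bad. By~(E2), $C_v(\mathbf y)$ contains all entries of $W_i$. Hence $|C_v(\mathbf y)|\ge2\alpha N$. Mapping $v$ to any element of $C_v(\mathbf y)$ preserves~(E2). At most $d\theta N=\alpha N$ choices violate~(E1), and fewer than $\alpha N$ vertices have been used. So $v$ can be embedded. At the end, (E2) shows that we have a copy of $\Hy$.\qed

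\section{Proof of Theorem~\ref{main}}\label{sec:main}

Throughout this section $\Pi$ is a $k$-pattern on $[t]$.

\subsection{The upper bound}
If $g(\Pi)=0$ then (i) follows from~\eqref{known}. Otherwise put $g:=\min\{g(\Pi),k-2\}$ and $r:=g+2$, so that $h=k-g$. We first show that
\begin{equation}\label{dense}
R(\Pi[m];q)\le\tw_h(m^{K'})\qquad\text{for all }m\ge2,
\end{equation}
where $K'=K'(\Pi,q)$.

Order the labels so that positions $j,\dots,j+g-1$ are free. We may assume that $j+g-1\le k-2$, since otherwise positions $1,\dots,g$ are free in the reverse order. Choose $t'$ such that every $q$-colouring of the $g$-subsets of $[t']$ has a monochromatic $t$-set. Let $M:=\lceil2^{Km^{t'}}\rceil$, where $K\ge k$ is large enough for Lemma~\ref{chain} with parameters $r,t',q$.

Take a $q$-colouring of the $k$-subsets of an ordered set. Apply Lemma~\ref{ER} a total of $k-r$ times, removing the last $k-j-g-1$ and the first $j-1$ elements. We obtain an $M$-set $Z$ and a $q$-colouring $\chi_r$ of its $r$-subsets such that each $x_1<\dots<x_k$ in $Z$ has colour $\chi_r(x_j,\dots,x_{j+g+1})$. Since $2+(k-r)=h$, it suffices to start with $\tw_h(m^{K'})$ vertices for a large integer $K'$.

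Let $\chi_2,\dots,\chi_{r-1}$ be constant, and use Lemma~\ref{chain} to find a $(t',m)$-chain in $Z$. The colour of an admissible $r$-set is determined by the $g$ blocks containing its first $g$ elements. By the choice of $t'$, there are $t$ blocks in whose union all admissible $r$-sets have the same colour. Give these blocks the $t$ labels in order. If the labels of $x_1<\dots<x_k$ form a member of $\Pi$, then $x_j,\dots,x_{j+g}$ lie in distinct blocks, so $\{x_j,\dots,x_{j+g+1}\}$ is admissible. This proves~\eqref{dense}.

Now let $d,\ell,m$ be as in Theorem~\ref{embed} and put $R:=R(\Pi[m];q)$. In a $q$-colouring of the $k$-subsets of a set of size $N\ge R$, at least $\binom N{tm}/\binom R{tm}\ge(N/R)^{tm}$ sets of size $tm$ span a monochromatic $\Pi[m]$. So Theorem~\ref{embed} applies to one of the colours with $p=1/(qR^{tm})$, and
$$C(\Pi,\Delta,q)\le q\,(8d\ell)^{d+1}R^{tm}.$$
As $m=O(\Delta^2)$ and $h\ge2$, part~(i) follows from~\eqref{dense}.

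\subsection{The lower bound}
Suppose first that $h=2$. The complete $k$-partite $k$-graph with classes of size $a:=\lfloor\Delta^{1/(k-1)}\rfloor$ is a $\Pi$-graph of maximum degree at most $\Delta$. In a random $2$-colouring on $N$ vertices, the expected number of its monochromatic copies is at most $N^{ka}2^{1-a^k}$. For large $a$ this is less than $1$ if $N\le2^{a^{k-1}/(2k)}$, which gives~(ii).

From now on let $g:=g(\Pi)\le k-3$, let $\Delta$ be large and let $n\ge\Delta$.

\medskip\noindent\emph{The hypergraph.}
Put $\eps:=1/(40k^2t)$ and $m:=\lfloor\Delta/K_1\rfloor$, where $K_1=K_1(\Pi)$ is a large constant. Let $L$ be the largest multiple of $m$ with $tL\le n-k-1$. Then $L\ge n/(2t)$ and $L\ge m$. Split $[L]$ into \emph{groups} of size $m$. Let $F$ be the union of a graph from Fact~\ref{exp} on $[L]$ and a graph from Fact~\ref{exp} on each group.

Call $(s_1,\dots,s_k)\in[L]^k$ \emph{legal} if $s_3,\dots,s_k$ is a walk in $F$ and at least one of the following holds:
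\begin{itemize}
\item[(L1)] $s_1$ and $s_2$ lie in the same group and $s_2s_3\in E(F)$;
\item[(L2)] $s_1s_2$ is an edge of $F$ inside a group, and $s_3$ has a neighbour in that group;
\item[(L3)] $s_1s_2,s_2s_3\in E(F)$.
\end{itemize}
Define a $k$-graph on $[t]\times[L]$ whose hyperedges are all $k$-element sets $\{(i_1,s_1),\dots,(i_k,s_k)\}$, where $(s_1,\dots,s_k)$ is legal and $i_1,\dots,i_k$ lists a member of $\Pi$ in any order. The vertex $(i,s)$ has label $i$ and \emph{index} $s$. If $g>0$, add a disjoint simplex, which is a $\Pi$-graph by assumption. Add isolated vertices to obtain a $\Pi$-graph $\Hy$ of order $n$.

The degrees of $F$ are bounded in terms of $\Pi$, so each index lies in $O(m)$ legal sequences. Thus $\Hy$ has maximum degree at most $\Delta$ if $K_1$ is large enough.

\medskip\noindent\emph{The colouring.}
Apply Lemma~\ref{step} with $s:=\lfloor m/(4kt)\rfloor$ and $w:=2\lceil\eps m\rceil$. Note that $s+k(w+1)\le m/(2kt)$. Order $\Omega\times[\lfloor\eps L\rfloor]$ lexicographically, and call the first coordinate of a point its \emph{value}. A $k$-set with distinct values receives the colour of its set of values. All other $k$-sets receive one extra colour. We will show that there is no monochromatic copy of $\Hy$. Then with $q_0(k):=q_1(k)+1$ we have
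$$R(\Hy;q_0(k))>|\Omega|\lfloor\eps L\rfloor\ge\tw_{k-g}(c\Delta)\,n,$$
as required.

\medskip\noindent\emph{Separating the labels.}
Suppose that there is a monochromatic copy, and identify it with $\Hy$. Put $\sigma:=\lfloor L/(kt)\rfloor$. Scan the vertices of $[t]\times[L]$ in increasing order until some label has been seen $k\sigma$ times. Keep these $k\sigma$ vertices, ignore this label from now on, and continue with all counts reset to zero. Each round passes fewer than $k\sigma$ vertices of any other remaining label, so every label is eventually dealt with.

This defines an order on the labels. Its set $J$ of tied positions is $g$-dense by the definition of $g(\Pi)$. Split the kept vertices of label $i$ into $k$ consecutive sets of size $\sigma$. From each set remove the vertices having its smallest or its largest value. We obtain sets $V_{i,1}<\dots<V_{i,k}$ of size at least $\sigma-2\eps L$. Of any two of these $tk$ sets, one has strictly smaller values than the other.

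Put $w_0:=2\lceil\eps L\rceil$, so that $|V_{i,l}|\ge w_0+L/(2kt)\ge2w_0$. If a set contains at least $w_0$ indices, then fewer than $w_0$ indices have no neighbour in it. By backward induction we obtain the following.
\begin{itemize}
\item[$(*)$] If $Y_1,\dots,Y_p\subseteq[L]$ have size at least $2w_0$, then all but fewer than $w_0$ indices $y$ start a walk $y,y_1,\dots,y_p$ in $F$ with $y_l\in Y_l$ for all $l$.
\end{itemize}
Take any member $i_1\le\dots\le i_k$ of $\Pi$. By $(*)$ and~(L3), some hyperedge has a vertex in each of $V_{i_1,1},\dots,V_{i_k,k}$. Its values are distinct, so our copy does not have the extra colour. Thus every hyperedge has distinct values, and the sets of values of the hyperedges form a monochromatic family $E$ on $\Omega$. It satisfies condition~(b) of Lemma~\ref{step}.

\medskip\noindent\emph{Finding fans.}
Let $j\in J$, and choose a member $i_1\le\dots\le i_k$ of $\Pi$ with $i_j=i_{j+1}$. By $(*)$, at least $L/(2kt)$ vertices $a\in V_{i_j,j}$ have an index which starts a walk through the index sets of the $k-2$ sets $V_{i_l,l}$ with $l\ne j,j+1$. Fix such a walk for each such $a$. Let $P_a$ be the corresponding vertices with $l<j$ and $S_a$ those with $l>j+1$. By averaging, a set $A$ of at least $m/(2kt)$ of these vertices $a$ have their indices in a single group.

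By~(L1), $P_a\cup\{a,a'\}\cup S_a$ is a hyperedge for all distinct $a,a'\in A$. In particular, the vertices of $A$ have distinct values. Every $w$-subset of $A$ contains two vertices $b,b'$ whose indices are adjacent in $F$. By~(L2), $P_a\cup\{b,b'\}\cup S_a$ is then a hyperedge for every $a\in A$. Passing to values, we obtain a $j$-fan in $E$ of width $w$ and size at least $s+k(w+1)$. So~(a) holds too, contradicting Lemma~\ref{step}.

For $k=3$ the extra colour can be avoided, which gives $q_0(3)=4$. We explain this at the end of Section~\ref{sec:step}.\qed

\section{Proof of the chain lemma (Lemma~\ref{chain})}\label{sec:chain}

Fix $r$. We use induction on $t$, for all $Q$ simultaneously. If $t=1$ then only pairs are admissible, so we just need an $m$-set which is monochromatic under $\chi_2$. By the standard bound on graph Ramsey numbers, $Q^{Qm}$ vertices suffice.

Suppose that the lemma holds for $t$. Put $n:=tm$ and $R:=\lceil2^{K(r,t,Q^{Q+1})m^t}\rceil$, and let
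$$\rho:=\frac1{2QR^2},\qquad\beta:=(\rho/2)^Q,\qquad\eta:=\frac{\beta^{n+1}}{2Q^{2^t+1}R^n}.$$

Let $T$ be a $(t,m)$-chain with pair colour $\gamma$. A vertex $x<T$ is an \emph{apex} for $T$ if
\begin{itemize}
\item $\chi_2(x,y)=\gamma$ for all $y\in T$, and
\item for $2\le u<r$ and admissible $u$-sets $S\subseteq T$, the colour $\chi_{u+1}(\{x\}\cup S)$ depends only on which blocks contain the first $u-2$ elements of $S$.
\end{itemize}
The second condition assigns colours to certain sets of blocks. We call this assignment the \emph{profile} of $x$. There are at most $Q^{2^t}$ profiles.

\medskip\noindent\textbf{Claim.} \emph{Every $Y\subseteq Z$ with $|Y|\ge R/\beta$ contains a $(t,m)$-chain $T$ and a set $X$ of at least $\eta|Y|$ apexes for $T$, all with the same profile.}

\medskip\noindent\textbf{Proof of Claim.}
We run a random process, starting with $Y_0:=Y$. Suppose that we have defined $Y_i$ and used distinct colours $\gamma_1,\dots,\gamma_i$ of $\chi_2$. If each unused colour occurs on fewer than $\rho|Y_i|^2$ pairs in $Y_i$, stop. Otherwise let $\gamma_{i+1}$ be the first unused colour which occurs on at least this many pairs. Then at least $\rho|Y_i|/2$ vertices $x\in Y_i$ are joined in colour $\gamma_{i+1}$ to at least $\rho|Y_i|/2$ later vertices of $Y_i$. Choose $x_{i+1}$ uniformly among these $x$, and put
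$$Y_{i+1}:=\{y\in Y_i: y>x_{i+1},\ \chi_2(x_{i+1},y)=\gamma_{i+1}\}.$$
The process stops after $s\le Q$ steps, with $|Y_s|\ge\beta|Y|\ge R$. Finally, choose an $R$-set $U\subseteq Y_s$ uniformly at random.

The expected number of pairs in $U$ with an unused colour is at most $Q\rho R^2=1/2$. So with probability at least $1/2$ there are none. Suppose that this happens. On $U$ put $\chi'_r:=\chi_r$ and, for $2\le u<r$,
$$\chi'_u(S):=\big(\chi_u(S),\,\chi_{u+1}(\{x_1\}\cup S),\dots,\chi_{u+1}(\{x_s\}\cup S)\big).$$
Each $\chi'_u$ uses at most $Q^{Q+1}$ colours, so $U$ contains a $(t,m)$-chain $T$ for these colourings. It is also a chain for the original colourings, with pair colour $\gamma_i$ for some $i\le s$. Since $T\subseteq Y_i$, the vertex $x_i$ is an apex for $T$.

On the other hand, fix any vertex $x$ and any $n$-set $T$. Each $x_i$ is chosen uniformly from at least $\beta|Y|$ vertices. So the probability that $x\in\{x_1,\dots,x_s\}$ and $T\subseteq U$ is at most
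$$\frac Q{\beta|Y|}\left(\frac R{\beta|Y|}\right)^n.$$
It follows that $Y$ contains at least $(\beta|Y|)^{n+1}/(2QR^n)$ pairs $(x,T)$ in which $T$ is a $(t,m)$-chain and $x$ is an apex for it. There are at most $|Y|^n$ choices for $T$ and at most $Q^{2^t}$ profiles, so the claim follows.\qed

\medskip
Let $T$ and $X$ be as in the claim, and let $\gamma$ be the pair colour of $T$. Suppose that $X$ contains an $m$-set $A_0$ all of whose pairs have colour $\gamma$. Then adding $A_0$ as a first block gives a $(t+1,m)$-chain. Indeed, all pairs have colour $\gamma$. If an admissible set of size $u\ge3$ meets $A_0$, then only its first element lies in $A_0$, and the rest is an admissible subset of $T$. The common profile of the vertices of $A_0$ then determines its colour from the blocks of its first $u-2$ elements.

Call a colour \emph{live} in a set if that set contains $m$ vertices all of whose pairs have this colour. The colour $\gamma$ is live in $Y$, as any block of $T$ shows. So if there is no $(t+1,m)$-chain, then every $Y\subseteq Z$ with $|Y|\ge R/\beta$ has a subset $X$ with $|X|\ge\eta|Y|$ and with fewer live colours. If $|Z|\ge\eta^{-Q}R/\beta$, we can apply this $Q+1$ times in succession, which is impossible.

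Finally, $\log R$ and $\log(1/\beta)$ are $O(m^t)$ and $\log(1/\eta)=O(m^{t+1})$, with constants depending only on $r,t,Q$. So $\eta^{-Q}R/\beta\le2^{Km^{t+1}}$ for a suitable $K=K(r,t+1,Q)$.\qed

\section{Proof of the stepping-up lemma (Lemma~\ref{step})}\label{sec:step}

Let $\Lambda$ be an ordered set. For distinct $x,y\in\{0,1\}^\Lambda$, let $\delta(x,y)$ be the largest coordinate in which they differ, and put $x<y$ if $x$ has a $0$ there. For $x<y<z$ we have the standard relations
\begin{equation}\label{delta}
\delta(x,y)\ne\delta(y,z),\qquad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
The \emph{$\delta$-sequence} of $x_1<\dots<x_r$ has entries $\delta_i:=\delta(x_i,x_{i+1})$. Its \emph{type} records, for all $i$ and $i'$, whether $\delta_i$ is smaller than, equal to or larger than $\delta_{i'}$. If all members of a family $E$ have strictly monotone $\delta$-sequences, let $\delta(E)$ be the family of the resulting $(r-1)$-subsets of $\Lambda$.

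Exchanging $0$ and $1$ in every coordinate reverses the order and preserves $\delta$. We call this \emph{reflection}. It reverses $\delta$-sequences, turns $j$-fans into $(r-j)$-fans and does not change $\delta(E)$.

\begin{lemma}\label{fan}
Let $r\ge3$, and let $E$ be a family of $r$-subsets of $\{0,1\}^\Lambda$ whose $\delta$-sequences all have the same type. Suppose that $\delta_j>\delta_{j+1}$ in this type, where $1\le j\le r-2$, and that $E$ has a $j$-fan of width $w$ and size $f\ge w+4$.
\begin{itemize}
\item[(i)] If $j\ge2$, then $\delta_{j-1}>\delta_j$.
\item[(ii)] If $j\le r-3$ and $\delta_{j+1}<\delta_{j+2}$, then $\delta_j<\delta_{j+2}$.
\item[(iii)] If the type is decreasing, then $\delta(E)$ has an $(r-1-j)$-fan of width $w$ and size $f-w-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the fan have $A=\{a_1<\dots<a_f\}$, and put $d_p:=\delta(a_p,a_{p+1})$. Since $j\le r-2$, the sets $S_a$ are non-empty. For $p\le f-2$, apply~(F1) to $a_p$ and $a_{p+1}$. Together with~\eqref{delta} this gives $d_p>\delta(a_{p+1},\min S_{a_p})\ge d_{p+1}$. So $d_1>\dots>d_{f-1}$.

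Put $e:=f-w\ge4$. Fix any frame $(P,S)$ of the fan and let $z:=\min S$. By~(F2) there are $b<b'$ in $\{a_{e+1},\dots,a_f\}$ with $P\cup\{b,b'\}\cup S\in E$. Hence
\begin{equation}\label{far}
\delta(b',z)<\delta(b,b')\le d_{e+1}.
\end{equation}
By~\eqref{delta} it follows that $\delta(a_{e+1},z)\le d_{e+1}$. So for $2\le p<p'\le e$ we have $\delta(a_p,a_{p'})=d_p$ and $\delta(a_{p'},z)=d_{p'}$. If $P\ne\emptyset$, then $\delta(\max P,a_p)=\max\{\delta(\max P,a_1),d_1\}$, which does not depend on $p$. Thus for $2\le p<p'\le e$ the $\delta$-sequence of $P\cup\{a_p,a_{p'}\}\cup S$ is
\begin{equation}\label{seq}
(\pi_1,\dots,\pi_{j-1},\,d_p,\,d_{p'},\,\tau_{j+2},\dots,\tau_{r-1}).
\end{equation}
Here the $\pi_i$ and $\tau_i$ depend only on the frame, the $\tau_i$ form the $\delta$-sequence of $S$, and $\pi_{j-1}\ge d_1$ if $j\ge2$.

Now take the frame of $a_3$. By~(F1), the sequence~\eqref{seq} belongs to a member of $E$ for both $(p,p')=(2,3)$ and $(p,p')=(3,4)$. Part~(i) follows since $d_1>d_2$. Under the assumption of~(ii), the first choice gives $d_3<\tau_{j+2}$. For the second choice this inequality reads $\delta_j<\delta_{j+2}$, which proves~(ii).

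For~(iii), put $D:=\{d_2,\dots,d_e\}$, a set of size $f-w-1$. For the frame of any $a_p$ with $2\le p\le e$, the $\pi_i$ decrease and are all larger than $\max D$. The $\tau_i$ also decrease. They are smaller than $\delta(b',z)$, since $P\cup\{b,b'\}\cup S$ has decreasing type, and so they are smaller than $\min D$ by~\eqref{far}. Give $d_p$ the frame $(\{\tau_{j+2},\dots,\tau_{r-1}\},\{\pi_1,\dots,\pi_{j-1}\})$ obtained from the frame of $a_p$. By~\eqref{seq}, properties (F1) and~(F2) pass from $A$ to $D$.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{step}.}
For $r=g+2,\dots,k$ we construct a colouring $\psi_r$ of the $r$-subsets of an ordered set $\Omega_r$ in which no monochromatic family $E$ satisfies both of the following:
\begin{itemize}
\item[(a$_r$)] for every $j$ in some $g$-dense $J\subseteq[r-1]$, $E$ has a $j$-fan of width $w$ and size at least $s+(r-g-2)(w+1)$;
\item[(b$_r$)] $g=0$ or $E$ contains a copy of $K_{r+1}^{(r)}$.
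\end{itemize}

First let $r=g+2$ and $|\Omega_r|=\lfloor2^{s/2}\rfloor$. By Erd\H os's bound~\cite{E}, the pairs of $\Omega_r$ have a red/blue colouring with no monochromatic $s$-set. Let $\psi_r(x_1,\dots,x_r)$ list the colours of the pairs $x_ix_{i+1}$. A $g$-dense subset of $[g+1]$ is non-empty. So by~(F1), a monochromatic family satisfying~(a$_r$) would give a monochromatic $s$-set.

For $r>g+2$ put $\Omega_r:=\{0,1\}^{\Omega_{r-1}}$. The colour $\psi_r$ of an $r$-set records the type of its $\delta$-sequence. If that sequence is strictly monotone, the colour also records the $\psi_{r-1}$-colour of its set of entries. Suppose that a monochromatic family $E$ satisfies (a$_r$) and~(b$_r$). We first show that its type is strictly monotone. By~\eqref{delta}, consecutive entries of a $\delta$-sequence are different.

Suppose that $E$ contains all $r$-subsets of $y_1<\dots<y_{r+1}$, and put $c_i:=\delta(y_i,y_{i+1})$. The sequences $(c_1,\dots,c_{r-1})$ and $(c_2,\dots,c_r)$ have the same type. So the comparison between $c_i$ and $c_{i+1}$ is the same for all $i$, and the type is monotone.

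Otherwise $g=0$, and there are fans of size at least $w+4$ in all positions. By Lemma~\ref{fan}(i), the type has no interior local maximum. Suppose that it has an interior local minimum $\delta_j>\delta_{j+1}<\delta_{j+2}$. Lemma~\ref{fan}(ii) gives $\delta_j<\delta_{j+2}$, and after reflection it gives $\delta_{j+2}<\delta_j$. So again the type is monotone.

By reflection we may assume that the type is decreasing. The family $\delta(E)$ is monochromatic under $\psi_{r-1}$. The set $\{r-1-j:j\in J,\ j\le r-2\}$ is $g$-dense in $[r-2]$, so $\delta(E)$ satisfies~(a$_{r-1}$) by Lemma~\ref{fan}(iii). If $g>0$, take $y_i$ and $c_i$ as above, so that $c_1>\dots>c_r$. For $i\in[r]$, the member of $E$ omitting $y_i$ contributes $\{c_1,\dots,c_r\}\setminus\{c_i\}$ to $\delta(E)$. Thus~(b$_{r-1}$) holds as well, contradicting the choice of $\psi_{r-1}$.

The number of colours of $\psi_k$ is bounded in terms of $k$, and $|\Omega_k|=\tw_{k-g-1}(\lfloor2^{s/2}\rfloor)\ge\tw_{k-g}(s/2-1)$. So $\Omega:=\Omega_k$ and $\psi_k$ are as required.\qed

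\medskip
It remains to show that four colours suffice in Theorem~\ref{main}(ii) when $k=h=3$. Here $g=0$, and $\psi_3$ has four colours, each consisting of a direction (increasing or decreasing) and one of red and blue. In Section~\ref{sec:main} we dispense with the extra colour as follows. A triple with values $x=y<z$ is coloured (increasing, red), one with values $x<y=z$ is coloured (decreasing, red), and one with three equal values is coloured arbitrarily.

Suppose that there is a monochromatic copy of $\Hy$ with decreasing direction. Carry out the step `Finding fans' with $j=1$. For distinct $a,a'\in A$, the hyperedge $\{a,a'\}\cup S_a$ has its unique largest value in $S_a$. As its direction is decreasing, $a$ and $a'$ have different values. So the hyperedges with distinct values again give a family $E$ with a $1$-fan of width $w$ and size at least $s+w+1$. By Lemma~\ref{fan}(iii), $\delta(E)$ contains all pairs of an $s$-set, contradicting the choice of $\psi_2$. The increasing case is symmetric, with $j=2$.

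\end{document}
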